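\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calL}{{\mathcal L}}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[The discrete KP equation without zeros]{Algebro-geometric solutions
without zeros\\ of the discrete KP equation\\ over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H70, 37K10, 37B15, 11G20}
\keywords{Integrable systems; cellular automata; finite fields; algebraic
curves; discrete KP equation; shtukas}

\begin{abstract}
We construct algebro-geometric solutions of the discrete KP equation over a
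finite field whose $\tau$-function has no zeros. They exist over every
non-prime finite field, for nonsingular curves of arbitrarily large genus.
The solutions determine their curves, and we find their periods. We prove
that absence of zeros confines the flow to a subgroup of the Jacobian of
roughly square root size, and that hyperelliptic curves attain this size.
\end{abstract}

\maketitle

\section{Introduction}

A cellular automaton has finitely many states at each site, and a local rule
which can be applied to them indefinitely. An integrable one should also
have large families of solutions in closed form. Such automata have been
derived from discrete soliton equations by ultradiscretization \cite{TTMS}
and, in a different way, by reading the equations over a finite field.

The second approach was developed in \cite{DBK,BD1,BD}, where Krichever's
method \cite{Krichever} was carried over to finite fields. Consider the
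discrete KP equation \cite{Hirota}
\begin{equation}\label{eq:KP}
(T_1\tau)(T_2T_3\tau)-(T_2\tau)(T_1T_3\tau)+(T_3\tau)(T_1T_2\tau)=0,
\end{equation}
where $T_i$ shifts the variable $n_i$. Bia{\l}ecki and Doliwa \cite{BD}
showed that a curve of genus $g$ over $\FF_q$, with four rational points and
a rational divisor of degree $g$, gives a periodic solution of
\eqref{eq:KP}. The three shifts become translations in the Jacobian.

The construction has a defect: $\tau$ vanishes whenever the flow meets the
theta divisor. In the genus two example of \cite{BD} this happens at $8$ of
the $62$ points of the orbit. There the linear problem degenerates, and
equation \eqref{eq:KP} cannot be iterated without dividing by zero. Over the
complex numbers one avoids the theta divisor by reality conditions, which
rest on positivity. Over a finite field one can avoid it by passing to a
large extension, but then the number of states depends on the curve. Later
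authors have resolved such singularities by lifting the equations to
rational functions or to $p$-adic numbers \cite{KMT1,KMT2}, or have designed
other automata in which no division occurs \cite{Yura,AT}.

In this paper we remove the zeros while keeping the equation, the field and
the method. Let us call a solution \emph{regular} if $\tau$ has no zeros on
$\ZZ^3$. We impose a condition on the Frobenius image of the divisor and
obtain the following results.
\begin{enumerate}
\item Over every non-prime field $\FF_q$ there are regular solutions from
nonsingular curves of arbitrarily large genus, and of every genus if $q$ is
a square (Theorems~\ref{th:regular} and~\ref{th:existence}). No general
position assumption is needed.
\item The genus is not spurious. These solutions determine their curves, and
their periods are given exactly by the relations between the marked points
in the Jacobian (Theorem~\ref{th:periods}).
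\item The flow of \emph{any} regular algebro-geometric solution lies in a
coset with at most $4^gq^{(g+1)/2}$ elements, and at most $q^{g/2+o(g)}$ for
bounded gonality. The Jacobian itself has about $q^g$ points. For square $q$
our cosets attain the second bound (Theorem~\ref{th:bound}), and there are
regular solutions of period $q^{g/2}+1$ (Proposition~\ref{prop:long}).
\end{enumerate}
We know of no earlier regular solutions from nonsingular curves of unbounded
genus over a fixed finite field. Our method does not reach prime fields.

The condition we use defines a shtuka of rank one. This notion and the
vanishing lemma for it (Lemma~\ref{lem:Drinfeld}) are due to Drinfeld
\cite{Drinfeld}; see also \cite{Mumford,Thakur1,Anderson}. The analogy
between shtukas and soliton theory is well known in function field
arithmetic \cite{Mumford,Thakur2}. We use it here as a regularity condition
for a soliton equation. The local rule that we arrive at also has
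precursors in the case of a quadratic extension of fields. These are the
sine-Gordon automaton over $\FF_{p^2}$ of \cite{BBGP}, and the quaternionic
refactorization behind the lattices of \cite{SV,RSV}, which was related to
the Yang--Baxter equation in \cite{Vdovina}.

Section~\ref{sec:general} contains the construction, its description in the
Jacobian, and the bound. In Section~\ref{sec:hyp} we make it explicit for
hyperelliptic curves and apply it to the curve of \cite{BD}.

\section{Regular solutions of the discrete KP equation out of nonsingular
algebraic curves}\label{sec:general}

We first construct the wave function and the $\tau$-function. Then we show
how to recover the curve and the periods from the solution. Finally we ask
how much of the Jacobian a regular solution can explore.

\subsection{General construction}

Let $k=\FF_r$ and $\KK=\FF_q$, where $q=r^m$ and $m\ge2$, and let
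$N:\KK\to k$ be the norm. Let $\calC$ be a nonsingular, absolutely
irreducible projective curve of genus $g\ge1$ \emph{defined over $k$}. The
automorphism $\sigma:x\mapsto x^r$ acts on points, on divisors and on the
coefficients of functions, so that $(s^\sigma)=(s)^\sigma$. We write
$\calL(D)$ for the space of $s\in\KK(\calC)$ with $(s)+D\ge0$, and
$J(\calC;k)$ for the group of $k$-rational points of the Jacobian. The data
of the construction are:
\begin{enumerate}
\item distinct points $A_0,A_1,A_2,A_3\in\calC(k)$, with $k$-rational local
parameters $t_0,t_1,t_2,t_3$;
\item a point $P\in\calC(k)$, $P\ne A_0$, such that $m(P-A_0)\sim0$. It may
be one of $A_1,A_2,A_3$.
\end{enumerate}
A function is \emph{normalized} if the leading coefficient of its expansion
in $t_0$ is one. Let $z\in k(\calC)$ be the normalized function with divisor
$m(P-A_0)$, and put $z_i=z(A_i)$ for $i=1,2,3$.

\begin{Def}
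A \emph{Frobenius divisor} is an effective $\KK$-rational divisor $B$ of
degree $g$ such that $B^\sigma-B\sim A_0-P$. We attach to it the normalized
function $f$ and the semilinear operator $\Phi$ given by
\begin{equation}\label{eq:f}
(f)=B^\sigma-B+P-A_0,\qquad \Phi s=f\,s^\sigma .
\end{equation}
\end{Def}

The product $ff^\sigma\cdots f^{\sigma^{m-1}}$ is normalized and has divisor
$m(P-A_0)$. Therefore it equals $z$, and $\Phi^m$ is multiplication by $z$.
We include the short proof of the next lemma for completeness.

\begin{Lem}[Drinfeld]\label{lem:Drinfeld}
Let $B$ be a Frobenius divisor and $D$ a $k$-rational divisor of degree
zero. Then
\[
\dim\calL(B+D+jA_0)=\max(0,j+1),\qquad j\in\ZZ .
\]
\end{Lem}

\begin{proof}
For $s\ne0$ equation \eqref{eq:f} gives
\begin{equation}\label{eq:Phi-div}
(\Phi s)+B+D=\bigl((s)+B+D\bigr)^\sigma+P-A_0 .
\end{equation}
Thus $\Phi$ maps $\calL(B+D+jA_0)$ to $\calL(B+D+(j+1)A_0)$, and raises the
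order of the pole at $A_0$ by exactly one. Let $j_0$ be the least $j$ for
which the space contains some $s\ne0$. For $j\ge j_0$ the functions
$s,\Phi s,\dots,\Phi^{j-j_0}s$ are linearly independent elements of
$\calL(B+D+jA_0)$. The dimension grows by at most one at each step, so it is
$j-j_0+1$. For large $j$ it is $j+1$ by the Riemann--Roch theorem. Hence
$j_0=0$.
\end{proof}

Replacing $D$ by $D+A_0-A$ and taking $j=-1$, we get
\begin{equation}\label{eq:vanish}
\calL(B+D-A)=0\qquad\text{for every }A\in\calC(k).
\end{equation}
In particular $B$ contains no $k$-rational point. Taking $j=0$, we see that
$B$ is the only effective divisor in its class.

\begin{Prop}\label{prop:Lang}
There are exactly $\#J(\calC;k)$ Frobenius divisors. Their classes form a
coset of $J(\calC;k)$.
\end{Prop}

\begin{proof}
By Lang's theorem \cite{Lang} the map $x\mapsto x^\sigma-x$ is surjective on
$J(\calC;\bar k)$, and its kernel is $J(\calC;k)$. If $x^\sigma-x=[A_0-P]$,
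then $x^{\sigma^m}-x=m[A_0-P]=0$, so $x$ is $\KK$-rational. The class
$x+g[A_0]$ contains an effective $\KK$-rational divisor by the
Riemann--Roch theorem. This is a Frobenius divisor, and so it is unique.
\end{proof}

Fix a Frobenius divisor $B$. For $n=(n_1,n_2,n_3)\in\ZZ^3$ put
\[
|n|=n_1+n_2+n_3,\qquad D(n)=\sum_{i=1}^3n_i(A_0-A_i),
\]
and let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$.

\begin{Def}
The \emph{wave function} $\psi(n)$ is the normalized generator of the
one-dimensional space $\calL(B+D(n))$.
\end{Def}

This is the wave function of \cite{BD} over the field $\KK$. By
\eqref{eq:vanish}, its orders at the marked points are the prescribed ones
for \emph{every} $n$:
\[
\psi=t_0^{-|n|}(1+\cdots),\qquad \psi=t_i^{n_i}(\zeta_i(n)+\cdots),
\qquad \zeta_i(n)\ne0 .
\]
The function $f$ has a simple pole at $A_0$ and is finite at $A_1,A_2,A_3$.
Define
\begin{equation}\label{eq:a-rho}
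a_i=f(A_i)\,\zeta_i^{\,r-1},\qquad
\rho_i=(-1)^{\sum_{j<i}n_j}\zeta_i,\qquad i=1,2,3 .
\end{equation}

\begin{Th}\label{th:regular}
At all points of $\ZZ^3$, and for all $i\ne j$, we have
\begin{gather}
T_i\psi=\Phi\psi-a_i\psi,\label{eq:Lax}\\
a_i\ne a_j,\qquad T_ja_i=a_i(a_i-a_j)^{r-1},\qquad N(a_i)=z_i.\label{eq:rule}
\end{gather}
There is a unique function $\tau:\ZZ^3\to\KK^*$ with $\tau(0)=1$ and
$T_i\tau=\rho_i\tau$. It is a regular solution of \eqref{eq:KP}, and
\begin{equation}\label{eq:U}
U_{ij}:=\frac{\tau\;T_iT_j\tau}{T_i\tau\;T_j\tau}=a_i-a_j,\qquad i<j .
\end{equation}
\end{Th}

\begin{proof}
By \eqref{eq:Phi-div}, the function $\Phi\psi-a_i\psi$ lies in
$\calL(B+D(n)+A_0)$, and it is normalized. Its coefficient of $t_i^{n_i}$ at
$A_i$ is $f(A_i)\zeta_i^r-a_i\zeta_i=0$. So it lies in $\calL(B+D(n+e_i))$,
which proves \eqref{eq:Lax}.

Subtracting two such equations gives the linear problem of the discrete KP
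equation,
\[
T_i\psi-T_j\psi+(a_i-a_j)\psi=0 .
\]
Its coefficient of $t_i^{n_i}$ at $A_i$ reads
\begin{equation}\label{eq:zeta}
T_j\zeta_i=(a_i-a_j)\,\zeta_i .
\end{equation}
Since $\zeta_i$ has no zeros, $a_i\ne a_j$. Raising \eqref{eq:zeta} to the
power $r-1$ gives the formula for $T_ja_i$. Also $N(x^{r-1})=1$ for
$x\in\KK^*$, so $N(a_i)=N(f(A_i))=z_i$.

For $i<j$ equation \eqref{eq:zeta} gives
$T_j\rho_i/\rho_i=a_i-a_j=T_i\rho_j/\rho_j$. Hence $\tau$ is well defined and
satisfies \eqref{eq:U}. The identity $U_{23}-U_{13}+U_{12}=0$, multiplied by
$(T_1\tau)(T_2\tau)(T_3\tau)/\tau$, is equation \eqref{eq:KP}.
\end{proof}

The rule in \eqref{eq:rule} contains no division. Attach $a_i(n)$ to the
edge from $n$ to $n+e_i$, and let $S_i=\{a\in\KK:N(a)=z_i\}$.

\begin{Cor}
If $z_i\ne z_j$, then $(a_i,a_j)\mapsto(T_ja_i,T_ia_j)$ is a bijection of
$S_i\times S_j$. Thus \eqref{eq:rule} defines a reversible cellular
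automaton on staircases in the $(n_i,n_j)$-plane, for arbitrary initial data
in these sets. Theorem~\ref{th:regular} provides orbits of this automaton.
\end{Cor}

\begin{proof}
Elements of different norms are different, and $(a_i-a_j)^{r-1}$ has norm
one. So $S_i\times S_j$ is mapped to itself. From
$T_ja_i-T_ia_j=(a_i-a_j)^r$ we recover $a_i-a_j$, and then $a_i$ and $a_j$.
\end{proof}

In the complex theory $\tau$ is a theta function. Here it is a Moore
determinant. The functions $\Phi^l1$, $l\ge0$, are linearly independent. So
by \eqref{eq:Lax}, for $n_1,n_2,n_3\ge0$ there is a unique monic polynomial
$\Psi_n$ in $\Phi$, of degree $|n|$, with $\psi(n)=\Psi_n1$. It satisfies
$\Psi_{n+e_i}=(\Phi-a_i(n))\Psi_n$, where $\Phi c=c^r\Phi$ for $c\in\KK$. Let
these polynomials act on $\bar k$ by $\Phi x=x^r$.

Suppose that $P$ is not a marked point, so that $a_i\ne0$. For $l\ge0$ choose
$x_{i,l}\in\bar k$ with $\Psi_{le_i}(x_{i,l})^{r-1}=a_i(le_i)$. Let $M(n)$ be
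the determinant with columns $(x,x^r,\dots,x^{r^{|n|-1}})^{\mathsf T}$,
where $x$ runs through
\[
x_{3,0},\dots,x_{3,n_3-1},\quad x_{2,0},\dots,x_{2,n_2-1},\quad
x_{1,0},\dots,x_{1,n_1-1}.
\]

\begin{Prop}
For $n_1,n_2,n_3\ge0$ we have
$\tau(n)=\gamma_1(n_1)\gamma_2(n_2)\gamma_3(n_3)M(n)$, where the $\gamma_i$
are functions without zeros.
\end{Prop}

\begin{proof}
Put $\xi_i(n)=\Psi_n(x_{i,n_i})$. On the $i$th axis $\xi_i^{r-1}=a_i$. Where
this relation holds we have, for $j\ne i$,
$T_j\xi_i=\xi_i^r-a_j\xi_i=(a_i-a_j)\xi_i$, and by \eqref{eq:rule} the
relation holds at $n+e_j$ as well. So it holds everywhere. Comparing with
\eqref{eq:zeta}, we see that $\xi_i/\zeta_i$ is nonzero and depends on $n_i$
only.

For $l<n_j$ the polynomial $\Psi_n$ is a left multiple of $\Psi_{(l+1)e_j}$,
which annihilates $x_{j,l}$. By row operations we may replace the last row of
$M(n+e_i)$ by the values of $\Psi_n$. The only nonzero one is $\xi_i(n)$, so
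$T_iM=(-1)^{\sum_{j<i}n_j}\xi_iM$. Hence $T_i(\tau/M)=(\zeta_i/\xi_i)\,\tau/M$,
and the claim follows.
\end{proof}

\subsection{The Jacobian picture and the periods}

The divisor $B(n)=(\psi(n))+B+D(n)$ is the effective divisor in the class of
$B+D(n)$. It is again a Frobenius divisor, so the flow stays in the coset of
Proposition~\ref{prop:Lang}. The operator attached to $B(n)$ is
$\psi(n)^{-1}\Phi\,\psi(n)$, and its wave function is
$\psi(n+\,\cdot\,)/\psi(n)$. By \eqref{eq:Lax} its coefficients are
$a_i(n+\,\cdot\,)$.

Let $\Lambda$ be the lattice of $\lambda\in\ZZ^3$ with $D(\lambda)\sim0$, and
let $\Pi_i$ be the order of $[A_i-A_0]$. The argument of \cite{BD} shows that
the vectors of $\Lambda$ are periods of the functions $U_{ij}$. We now prove
that there are no others.

\begin{Th}\label{th:periods}
Assume that $z$ is unramified at $A_1$.
\begin{enumerate}
\item Among data with this property, over given fields $k\subset\KK$, the
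functions $U_{ij}$ determine $(\calC,A_0,A_1,A_2,A_3,P,B)$ up to
$k$-isomorphism. On a given marked curve, different Frobenius divisors give
different solutions.
\item The lattice of common periods of the $U_{ij}$ is exactly $\Lambda$. In
particular their least common period in $n_i$ is $\Pi_i$.
\item We have $\Pi_1\ge1+g/(m-1)$.
\end{enumerate}
\end{Th}

\begin{proof}
\emph{Step 1: the sequence $a_1(le_1)$, $l\ge0$, determines
$(\calC,A_0,A_1,P,B)$.} Let $W=\bigcup_j\calL(B+jA_0)$. The function
$\psi_l=\psi(le_1)$ has a pole of order $l$ at $A_0$ and a zero of order $l$
at $A_1$. By Lemma~\ref{lem:Drinfeld} the $\psi_l$ form a basis of $W$. The
number $z_1=N(a_1)$ is known, and $t=z-z_1$ is a local parameter at $A_1$.
Expansion in $t$ embeds $W$ in $\KK[[t]]$, with $\sigma$ acting on
coefficients.

Let primed letters refer to other data with the same sequence. Define a
$\KK$-linear bijection $E:W\to W'$ by $E\psi_l=\psi'_l$. It preserves the
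order in $t$. Since $\Phi\psi_l=\psi_{l+1}+a_1(le_1)\psi_l$, we have
$E\Phi=\Phi'E$. Thus $E$ commutes with multiplication by $z=\Phi^m$. As
$E1=1$, it fixes every element of $\KK[z]$. But each $s\in W$ agrees with a
polynomial to any given order in $t$, so $Es=s$ in $\KK[[t]]$. Hence $W=W'$,
and $f=\Phi1$ equals $f'$.

The field $\KK(\calC)\subset\KK((t))$ is generated by $W$, and $k(\calC)$ is
its subfield fixed by $\sigma$. This identifies the two curves, together
with $z$ and $A_1$. The points $A_0$ and $P$ are the pole and the zero of
$z$, and $B$ is the divisor of poles of $W$ away from $A_0$. If the curve,
$z$ and $A_1$ were the same from the start, the identification is the
identity.

Apply this to $B$ and $B(\lambda)$. If $\lambda$ is a period of $a_1$, then
$B(\lambda)=B$, so $\lambda\in\Lambda$. Conversely, if $\lambda\in\Lambda$,
then $B(\lambda)=B$, and $\lambda$ is a period of all the $a_i$.

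\emph{Step 2: the $U_{ij}$ determine the $a_i$.} Any other solution of
\eqref{eq:rule} with the same differences has the form $a_i+c$, with
$c:\ZZ^3\to\KK$. Subtraction gives
\[
T_jc=c\,(a_i-a_j)^{r-1}\qquad\text{for all }i\ne j .
\]
So $c$ either vanishes identically or has no zeros. In the second case,
since $(-1)^{r-1}=1$ in $\KK$,
\[
(a_1-a_2)^{r-1}=(a_2-a_3)^{r-1}=(a_1-a_3)^{r-1}.
\]
Then $T_2a_1=T_3a_1$, and Step 1 gives $A_2\sim A_3$. This is impossible for
$g\ge1$.

Steps 1 and 2 prove (2). They also prove (1), because $A_i$ is the only
$k$-rational zero of the function $\psi(e_i)=f-a_i(0)$, whose divisor is
$B(e_i)-B+A_i-A_0$.

\emph{Step 3.} Let $h\in k(\calC)$ have divisor $\Pi_1(A_1-A_0)$. As $A_1$ is
the only zero of $h$, it is the only place of $k(\calC)$ above its
restriction to $k(z,h)$. It has degree one and is unramified over $k(z)$.
Therefore $k(z,h)=k(\calC)$. Riemann's inequality
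\cite[Corollary~3.11.4]{Stichtenoth} now gives $g\le(m-1)(\Pi_1-1)$.
\end{proof}

\begin{Rem}
Every period of $\tau$ lies in $\Lambda$. Conversely, let $\lambda\in\Lambda$.
Then $\psi(\lambda)\in k(\calC)$ and $\psi(n+\lambda)=\psi(\lambda)\psi(n)$,
so the shift by $\lambda$ multiplies each $\rho_i$ by a constant in $k^*$.
Hence $(r-1)(q-1)\lambda$ is a period of $\tau$.
\end{Rem}

It remains to find curves. The conditions on $\calC$ are local conditions on
a covering of the line, so they do not restrict the genus.

\begin{Th}\label{th:existence}
Let $q=r^m$ with $m\ge2$. There are curves of arbitrarily large genus $g$,
and of every genus $g\ge1$ if $m=2$, to which Theorems~\ref{th:regular}
and~\ref{th:periods} apply. Each of them gives $\#J(\calC;k)$ different
regular $\FF_q$-valued solutions of \eqref{eq:KP}. These solutions determine
the curve, and their period in $n_1$ is at least $1+g/(m-1)$.
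\end{Th}

\begin{proof}
It suffices to find a covering of degree $m$ of the $z$-line over $k$ which
is totally ramified over $0$ and $\infty$ and splits completely over $1$.
Indeed, we then take for $P$ and $A_0$ the points over $0$ and $\infty$, for
$A_1,A_2$ two points over $1$, and for $A_3$ any other $k$-rational point,
for instance $P$. Normalization changes $z$ only by a constant factor.

Let $S$ be a finite set of places of $k(z)$ which contains $0$ and $\infty$
but not $1$. By weak approximation there is a monic polynomial of degree $m$
over $k(z)$ which is Eisenstein at every place of $S$, and which is as close
as we wish at $z=1$ to a product of distinct linear factors. By Hensel's
lemma it then has $m$ distinct roots in $k((z-1))$. It defines a separable
extension with constant field $k$ and the required local behaviour. The
Hurwitz formula gives $2g-2\ge-2m+(m-1)\,\#S$, so $g$ can be made
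arbitrarily large.

For $m=2$ and any $g\ge1$ we can use
\[
y^2=R(1)\,z\,R(z)\quad(r\text{ odd}),\qquad
y^2+y=z^{2g-1}+z^{-1}\quad(r\text{ even}),
\]
where $R\in k[z]$ is irreducible of degree $2g$.
\end{proof}

\subsection{The size of a regular orbit}

Now consider the construction of \cite{BD} on an arbitrary nonsingular,
absolutely irreducible curve $X$ over $\KK=\FF_q$, with any $q$. Its
$\tau$-function vanishes at $n$ exactly when the class of $B-A_0+D(n)$ is
effective. These classes form a coset of the group $G$ generated by the
$[A_i-A_0]$. Let us call a coset of a subgroup $G\subset J(X;\KK)$
\emph{regular} if it consists of non-effective classes of degree $g-1$. For
a regular solution, the periods in each variable of the functions $U_{ij}$
are at most $\#G$.

Our cosets lie in a small part of the Jacobian over $\KK$. We show that this
cannot be avoided.

\begin{Th}\label{th:bound}
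Let $X$ have genus $g\ge1$ and a rational point $A_0$, and let
$G\subset J(X;\KK)$ have a regular coset.
\begin{enumerate}
\item We have $\#G\le4^gq^{(g+1)/2}$.
\item If $q$ is fixed and $g\to\infty$ along curves of bounded gonality over
$\KK$, then $\#G\le q^{g/2+o(g)}$.
\item If $q$ is a square, then for the hyperelliptic curves of
Theorem~\ref{th:existence} the largest such $G$ has $q^{g/2+o(g)}$ elements.
\end{enumerate}
\end{Th}

\begin{proof}
Let $x$ be a class in the regular coset. By the Riemann--Roch theorem $x$ is
non-special, so $\dim\calL(x+jA_0)=\max(0,j)$ for all $j$. The generating
function, by degree, of the effective divisors with classes in
$x+G+\ZZ[A_0]$ is therefore
\[
\#G\sum_{j\ge1}\frac{q^j-1}{q-1}\,T^{g-1+j}=\frac{\#G\;T^g}{(1-T)(1-qT)} .
\]
Extend the characters $\chi$ of $J(X;\KK)/G$ to all divisor classes by
$\chi(A_0)=1$, and put $L(T,\chi)=\sum_{D\ge0}\chi(D)T^{\deg D}$. If $I$ is
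the index of $G$, orthogonality of characters gives
\begin{equation}\label{eq:L}
\#G\;T^g=\frac1I\sum_\chi\overline{\chi(x)}\,(1-T)(1-qT)L(T,\chi).
\end{equation}
Put $R_\chi=L(T,\chi)$ for $\chi\ne1$, and $R_1=(1-T)(1-qT)L(T,1)$. By Weil's
theorem \cite[Chapter~9]{Rosen},
\[
R_\chi(T)=\prod_\nu(1-\sqrt q\,\theta_\nu T),\qquad|\theta_\nu|=1,
\]
with $2g-2$ factors for $\chi\ne1$ and $2g$ factors for $\chi=1$. At
$T=q^{-1/2}$ we have $|(1-T)(1-qT)|<\sqrt q$. So \eqref{eq:L} yields
\begin{equation}\label{eq:Gmax}
\#G\le q^{(g+1)/2}\max_\chi\prod_\nu|1-\theta_\nu| ,
\end{equation}
which proves (1).

For (2) we use the standard passage from the Riemann hypothesis to the
Lindel\"of bound. Let $p_l=\sum_\nu\theta_\nu^l$. If $X$ has a function of
degree at most $d$, the Euler product of $L(T,\chi)$ gives
\[
q^{l/2}|p_l|\le\#X(\FF_{q^l})+q^l+1\le(d+1)(q^l+1).
\]
Also $|p_l|\le2g$. By dominated convergence, for fixed $0<\kappa<1$,
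\begin{equation}\label{eq:pl}
\sum_{l\ge1}\kappa^l|p_l|/l=o(g),
\end{equation}
uniformly in $\chi$. For $|\theta|=1$ we have
$|1-\kappa\theta|^2=(1-\kappa)^2+\kappa|1-\theta|^2$, whence
\[
\sum_\nu\log|1-\theta_\nu|\le g\log(1/\kappa)+\sum_\nu\log|1-\kappa\theta_\nu|
\le g\log(1/\kappa)+o(g).
\]
Since $\kappa$ can be taken arbitrarily close to $1$, (2) follows from
\eqref{eq:Gmax}.

For (3), let $q=r^2$. By \eqref{eq:vanish} the group $J(\calC;k)$ has the
regular coset $[B-A_0]+J(\calC;k)$. Let $p_l$ now refer to the zeta function
of $\calC$ over $k$. As in \cite{Tsfasman}, estimate \eqref{eq:pl} with
$\kappa=r^{-1/2}$ gives
\[
\log\#J(\calC;k)=g\log r-\sum_{l\ge1}r^{-l/2}p_l/l=g\log r+o(g).
\]
So $\#J(\calC;k)=q^{g/2+o(g)}$, and the opposite inequality is (2).
\end{proof}

\begin{Rem}
Part (3) concerns the whole coset. We do not prove that, for fixed $q$, three
differences $A_i-A_0$ can generate a group of this size. For fixed $q$ our
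lower bound for the period is the linear one of Theorem~\ref{th:existence}.
For growing $q$ see Proposition~\ref{prop:long}.
\end{Rem}

\begin{Rem}
Over $\FF_2$ there is no regular solution, since \eqref{eq:KP} would read
$1-1+1=0$. We do not know whether an analogue of Theorem~\ref{th:existence}
holds over any prime field.
\end{Rem}

\section{Regular hyperelliptic solutions of the discrete KP
equation}\label{sec:hyp}

For hyperelliptic curves the construction reduces to arithmetic of
polynomials. In this section $r$ is odd, $m=2$, and the curve is
\[
\calC:\quad y^2=F(z),
\]
where $F\in k[z]$ is monic and square-free, $\deg F=2g+1$ and $F(0)=0$. We
take $A_0=\infty$, $t_0=z^g/y$ and $P=(0,0)$, and write $A_i=(z_i,y_i)$.
Both $z$ and $y$ are normalized.

\subsection{Frobenius divisors on a hyperelliptic curve}

\begin{Prop}\label{prop:pairs}
Frobenius divisors correspond bijectively to pairs $\alpha,\beta\in\KK[z]$,
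with $\deg\alpha\le g$ and $\beta$ monic of degree $g$, such that
\begin{equation}\label{eq:pairs}
\alpha^\sigma=-\alpha,\qquad F=\alpha^2+z\beta\beta^\sigma .
\end{equation}
The divisor $B$ is given by $\beta(z)=0$, $y=-\alpha(z)$, and
$f=(y-\alpha)/\beta$.
\end{Prop}

\begin{proof}
The functions $\Phi^l1$, $0\le l\le2g+1$, that is $z^j$ and $z^jf$ for
$0\le j\le g$, form a basis of $\calL(B+(2g+1)A_0)$. So $y=\alpha+\beta f$
with unique $\alpha,\beta$ of the stated form. Applying $\Phi$ gives
$fy=\alpha^\sigma f+z\beta^\sigma$. After multiplication by $\beta$ this
becomes
\[
(y-\alpha)(y-\alpha^\sigma)=z\beta\beta^\sigma,
\]
which is \eqref{eq:pairs}.

Conversely, given \eqref{eq:pairs}, define $B$ as in the statement, and let
$\tilde B$ be its image under $y\mapsto-y$. Then
\[
(y-\alpha)=P+B^\sigma+\tilde B-(2g+1)A_0,\qquad(\beta)=B+\tilde B-2gA_0 .
\]
So $(y-\alpha)/\beta$ is normalized and has the divisor \eqref{eq:f}.
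Finally, $f$ determines $B$, because $W$ is spanned by the $\Phi^l1$. Hence
the two constructions are mutually inverse.
\end{proof}

Let $(\alpha,\beta)$ be the pair of $B(n)$, and suppose $y_i\ne0$. Then
$\beta(z_i)\ne0$. Otherwise \eqref{eq:pairs} would give
$\alpha(z_i)=\pm y_i\in k^*$, contrary to $\alpha^\sigma=-\alpha$. The
evolution is
\begin{equation}\label{eq:evol}
\begin{gathered}
a_i=\frac{y_i-\alpha(z_i)}{\beta(z_i)},\qquad
T_i\beta=\frac{z\beta^\sigma-2a_i\alpha-a_i^2\beta}{z-z_i},\\
T_i\alpha=a_i^r\,T_i\beta-a_i\beta-\alpha .
\end{gathered}
\end{equation}
The first formula is \eqref{eq:a-rho} for $B(n)$ at the origin. For the other
two, note that $y\psi=(\alpha+\beta\Phi)\psi$ and that $y$ commutes with
$\Phi$. Equation \eqref{eq:Lax} then gives
\[
(\Phi-a_i)(\alpha+\beta\Phi)\psi=\bigl(T_i\alpha+(T_i\beta)\Phi\bigr)(\Phi-a_i)\psi .
\]
It remains to use $\Phi^2=z$ and $a_i^{r+1}=z_i$, and to compare the
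coefficients of $\psi$ and $\Phi\psi$, which are independent over $\KK(z)$.

\subsection{Solutions with long periods}

The next result shows that, for infinitely many $g$, part (1) of
Theorem~\ref{th:bound} is attained by an actual period up to a factor
$4^g\sqrt q$.

\begin{Prop}\label{prop:long}
Let $\ell=2g+1$ be prime. For infinitely many primes $r$, the curve
$y^2=(z-1)^\ell+1$ gives regular solutions over $\FF_q$, $q=r^2$, for which
the least common period of the $U_{ij}$ in each variable is $q^{g/2}+1$.
\end{Prop}

\begin{proof}
By Dirichlet's theorem there are infinitely many primes
$r\equiv1\pmod{4g}$ which are primitive roots modulo $\ell$. For $j\le g$
the $\ell$th power map is a bijection of $\FF_{r^j}$, so
$\#\calC(\FF_{r^j})=r^j+1$. Hence the characteristic polynomial of Frobenius
is $T^{2g}+r^g$, and $H=\#J(\calC;k)=r^g+1$.

The group $J(\calC;k)$ is cyclic. Indeed $H\equiv2\pmod{4g}$, so its
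$2$-part has order two, and an odd prime $e$ dividing $H$ does not divide
$2gr$. Modulo such a prime the characteristic polynomial is $T^{2g}-1$, of
which $1$ is a simple root. So the $k$-rational $e$-torsion has order $e$.

Let $\varphi$ and $\mu$ be the functions of Euler and M\"obius. The number of
$A\in\calC(k)$ such that $[A-A_0]$ generates $J(\calC;k)$ is
\[
\frac{\varphi(H)}{H}\sum_{d\mid H}\frac{\mu(d)}{\varphi(d)}
\sum_{\operatorname{ord}\chi=d}\ \sum_{A\in\calC(k)}\chi(A-A_0).
\]
By Weil's theorem the inner sum has modulus at most $(2g-2)\sqrt r$ for
$\chi\ne1$. If $H$ has $\omega$ distinct prime factors, the number is
therefore at least $2^{-\omega}\bigl(r+1-2^\omega(2g-2)\sqrt r\bigr)$. For
fixed $g$ we have $2^\omega=r^{o(1)}$, so this tends to infinity with $r$.
Take three such points as $A_1,A_2,A_3$. They are not branch points, since
$H>2$, and Theorem~\ref{th:periods} applies.
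\end{proof}

\subsection{A curve of genus two}

The example of \cite{BD} is the curve
\[
v^2+uv=u^5+5u^4+6u^2+u+3
\]
over $k=\FF_7$, with $A_0=\infty$, $A_1=(1,1)$, $A_2=(2,2)$, $A_3=(5,3)$. We
keep the curve and these points and change only the divisor, which will be
rational over $\KK=\FF_{49}=\FF_7(\iota)$, $\iota^2=-2$.

Let $P$ be the branch point $(6,4)$. In the coordinates $z=u+1$ and $y=v+4u$
we have
\[
y^2=z^5+4z^3+5z,\qquad A_1=(2,5),\quad A_2=(3,3),\quad A_3=(6,2).
\]
One solution of \eqref{eq:pairs} is $\alpha=0$, $\beta=z^2+2+2\iota$.
Formulas \eqref{eq:evol} give, at the origin,
\[
a_1=1+2\iota,\qquad a_2=4+5\iota,\qquad a_3=2+\iota,
\]
whose norms are $2,3,6$. Hence $\tau(0)=\tau(e_i)=1$ and
\[
\tau(1,1,0)=4+4\iota,\qquad\tau(1,0,1)=6+\iota,\qquad\tau(0,1,1)=2+4\iota .
\]
One step in $n_1$ leads to
\[
T_1\alpha=3\iota z^2+6\iota z,\qquad T_1\beta=z^2+(2+3\iota)z+6+4\iota .
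\]
Both \eqref{eq:rule} and \eqref{eq:evol} then give $T_1a_2=3+5\iota$.

According to \cite{BD}, the group $J(\calC;\FF_7)$ has order $62$, the class
of $A_1-A_0$ has order $31$, and
\begin{align*}
A_2-A_0&\sim10(A_1-A_0)+(P-A_0),\\
A_3-A_0&\sim14(A_1-A_0)+(P-A_0).
\end{align*}
By Theorem~\ref{th:periods} the periods of the $U_{ij}$ are exactly the
vectors $\lambda$ with
\[
\lambda_1+10\lambda_2+14\lambda_3\equiv0\pmod{31},\qquad
\lambda_2+\lambda_3\equiv0\pmod2 .
\]
The flow thus runs through $62$ classes, as it does in \cite{BD}. Eight of
the classes visited there lie on the theta divisor, and none of those
visited here.

\end{document}
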